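\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,thmtools,thm-restate}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf\Large Treewidth, Circle Graphs and Covers by Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hickingbotham, Illingworth, Mohar and Wood proved that every circle graph with
treewidth at least $12t+2$ has $t$ disjoint induced cycles, ordered so that each
vertex of a cycle has at least two neighbours in every later cycle. We give a
short, self-contained proof that needs only treewidth $12t-9$. One counting
argument on the circle replaces the planarisations, map graphs and treewidth
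bounds for planar graphs in the original proof. The same argument gives their
treewidth bound for circular drawings with $K_t$-minor-free crossing graphs.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of a theorem on the induced subgraphs of
circle graphs with large treewidth. The vertices of a \emph{circle graph} are
chords of a circle, and two of them are adjacent when they cross. Other
definitions are in Section~\ref{Prelim}. Hickingbotham, Illingworth, Mohar and
Wood~\cite[Theorem~1]{HIMW} proved the following result with $12t+2$ in place of
$12t-9$.

\begin{restatable}{thm}{MainThm}\label{Main}
For every integer $t\geq1$, every circle graph $G$ with $\tw(G)\geq 12t-9$ has
vertex-disjoint induced cycles $C_1,\dots,C_t$ such that:
\begin{itemize}
\item whenever $i<j$, each vertex of $C_i$ has at least two neighbours in $C_j$;
\item for every $j$, each vertex of $G$ has at most four neighbours in $C_j$.
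\end{itemize}
\end{restatable}

The subgraph induced by these cycles has a $K_t$-minor, so the treewidth of a
circle graph is at most linear in its Hadwiger number. This consequence has been
extended to outer-string graphs by An, Oh and Xue~\cite{AOX} and by Campbell et
al.~\cite{Campbell}; see Dallard, Gollin and Munaro~\cite{DGM} for further
classes. Those results provide a complete minor rather than the cycles of
Theorem~\ref{Main}, for which the only earlier proof we know is the original one.

That proof passes through planar graphs. It planarises the set of chords and
forms the map graph on the resulting faces. If the map graph has small radius,
then a triangulation of small radius is constructed, a refinement of the
Robertson--Seymour radius bound for planar graphs~\cite{RS} gives a
tree-decomposition, and this is transferred back to the circle graph. If the map
graph has large radius, then rays from a face far from the outside yield a family
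of arcs covering the circle many times. The cycles are peeled off this family.

We obtain the arcs directly from the order of the endpoints. We repeatedly split
the endpoints into intervals that few chords leave. If this never fails, then the
splits form a tree-decomposition. If it fails, then three points of the circle
tell us which arcs to take (Lemma~\ref{Split}). The proof uses no outside result.

Lemma~\ref{Split} is the new step, and the surrounding ideas are known.
Kloks~\cite{Kloks} computed the treewidth of a circle graph from triangulations
of a polygon, which correspond to recursive splittings. Firman, Gutowski, Kryven,
Okada and Wolff~\cite{FGKOW} bounded the treewidth of outer $k$-planar graphs by
such a splitting procedure, and our choice of a point that halves the leaving
chords parallels their use of the middle piercing edge. The count of paths in
Lemma~\ref{Small} is the standard congestion argument; see
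Bienstock~\cite{Bienstock} and Harvey and Wood~\cite{HW}. The peeling argument in
Lemma~\ref{Cycles} is that of~\cite{HIMW}, shortened by treating neighbours
within a cycle and between cycles together.

The same tools give a second result of Hickingbotham et
al.~\cite[Theorem~3]{HIMW}, whose bound was $12t-23$.

\begin{restatable}{thm}{DrawingThm}\label{Drawing}
Let $t\geq3$ be an integer, and let $D$ be a circular drawing of a graph $G$. If
the crossing graph of $D$ is $K_t$-minor-free, then $\tw(G)\leq 12t-31$.
\end{restatable}

Section~\ref{Tools} contains the three lemmas that make up the proof.
Theorem~\ref{Main} is deduced in Section~\ref{CircleGraphs}, and
Theorem~\ref{Drawing} in Section~\ref{Drawings}.

\section{Preliminaries}\label{Prelim}

\subsection{Graph Basics}

A \emph{tree-decomposition} of a graph $G$ assigns to each vertex of $G$ a
non-empty subtree of a tree $T$, so that the subtrees of adjacent vertices share
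a node. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done
with every node of $T$ in at most $k+1$ of the subtrees.

\subsection{Chord Diagrams}

A \emph{diagram} is a finite non-empty set of chords of a circle $S$, no two
sharing an endpoint. Every non-empty circle graph is the circle graph of a
diagram.\footnote{A point shared by several chords can be replaced by nearby
points, one for each chord. These can be ordered so that the chords in question
are pairwise non-crossing, or pairwise crossing if a common endpoint is counted
as an adjacency. No other pair of chords is affected.} The endpoints cut $S$ into
open arcs, called \emph{gaps}. The \emph{sides} of a chord are the two closed
arcs of $S$ joining its endpoints. For distinct chords $u$ and $v$:
\begin{itemize}
\item[(A)] if $u$ and $v$ cross, then each side of $v$ contains exactly one
endpoint of $u$;
\item[(B)] otherwise, any side of $u$ and any side of $v$ are disjoint, or are
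nested, or have union $S$.
\end{itemize}

An \emph{$r$-cover} of a diagram is a choice of one side $A_v$ of each chord $v$,
such that every point of $S$ lies in at least $r$ chosen sides, and no two chosen
sides have union $S$.

Number the endpoints $1,\dots,2n$ clockwise. An \emph{interval} is a non-empty
set of consecutively numbered endpoints. A chord \emph{leaves} an interval $I$ if
exactly one of its endpoints is in $I$.

\section{Tools}\label{Tools}

This section shows that a diagram with no $r$-cover has a circle graph of small
treewidth, and that a $(2t-1)$-cover yields the cycles of Theorem~\ref{Main}.

\subsection{Diagrams without Covers}

Fix an integer $r\geq1$ and let $m:=2r-1$. An interval is \emph{light} if at most
$2m$ chords leave it.

\begin{lem}\label{Split}
In a diagram with no $r$-cover, every light interval $I$ with $|I|\geq2$ can be
partitioned into two light intervals.
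\end{lem}

\begin{proof}
Suppose that $I$ has no such partition. We construct an $r$-cover.

Call the $|I|-1$ gaps between successive elements of $I$ \emph{inner}. Let $a$
and $b$ be points of $S$ just before and just after $I$. Choose a point $c$ in an
inner gap so that, of the chords leaving $I$, at most $m$ end in $I$ before $c$
and at most $m$ end in $I$ after $c$. (If more than $m$ chords leave $I$, put $c$
just after the $m$th of their endpoints in $I$. Otherwise any inner gap will do.)

For each chord $v$, let $B_v$ be the side of $v$ that contains at most one of
$a,b,c$. If $a\in B_v$, then $v$ separates $a$ from both $b$ and $c$, so $v$
leaves $I$ and ends in $I$ before $c$. Thus $a$ lies in at most $m$ of the sides
$B_v$, and by symmetry so does $b$.

A point $x$ in an inner gap cuts $I$ into two intervals, one of which is not
light. So for some $y\in\{a,b\}$, at least $2m+1$ chords $v$ separate $x$ from
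$y$. For each of them, $B_v$ contains $x$ or $y$. Hence
\begin{equation}\label{Deep}
\text{every inner gap lies in at least $m+1=2r$ of the sides $B_v$.}
\end{equation}

Among the sides $B_v$ that contain $c$, take $r$ longest ones, and let $F$ be the
set of their chords. For $v\in F$, let $A_v$ be the side of $v$ other than $B_v$.
For $v\notin F$, let $A_v:=B_v$. By~\eqref{Deep}, every inner gap lies in at
least $2r-r=r$ of the sides $A_v$. The $r$ sides $A_v$ with $v\in F$ contain $a$
and $b$ but not $c$, so they contain all the other gaps. Since sides are closed,
every point of $S$ lies in at least $r$ of the sides $A_v$.

Finally, suppose that $A_u\cup A_v=S$. One of these sides, say $A_u$, contains
two of $a,b,c$, so $u\in F$. Then $c\in B_u\subsetneq A_v$. Hence $v\notin F$,
yet $B_v=A_v$ contains $c$ and is longer than $B_u$. This contradicts the choice
of $F$. So the sides $A_v$ form an $r$-cover.
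\end{proof}

\begin{lem}\label{Small}
If a diagram has no $r$-cover, then its circle graph has treewidth at most
$3m-1=6r-4$.
\end{lem}

\begin{proof}
No chord leaves the interval of all endpoints, so it is light. Starting from it,
apply Lemma~\ref{Split} repeatedly until only singletons remain. The light
intervals that arise are the nodes of a rooted binary tree $T$, whose leaves are
the endpoints. For each chord $v$, let $P_v$ be the path in $T$ between the
endpoints of $v$.

If $P_u$ and $P_v$ are disjoint, then some edge of $T$ separates them. So some
interval contains both endpoints of one of $u,v$ and neither endpoint of the
other, and $u$ and $v$ do not cross. Thus the paths form a tree-decomposition.

The edge from a node $I$ to its parent lies in $P_v$ exactly when $v$ leaves $I$,
so each edge of $T$ lies in at most $2m$ paths. A leaf lies in one path. A path
through any other node uses two of the at most three edges at that node. Hence
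each node lies in at most $3m$ paths.
\end{proof}

\subsection{Diagrams with Covers}

\begin{lem}\label{Cycles}
Let $t\geq1$. If a diagram has a $(2t-1)$-cover, then its circle graph $G$ has
cycles $C_1,\dots,C_t$ as in Theorem~\ref{Main}.
\end{lem}

\begin{proof}
Call the chosen side $A_v$ the \emph{arc} of $v$. We pick disjoint sets of chords
$V_1,\dots,V_t$ in turn, so that for each $i$, every point of $S$ lies in one or
two arcs of $V_i$. At step $i$, every point lies in at least $2t-1-2(i-1)\geq1$
unused arcs. So the inclusion-maximal unused arcs cover $S$. Take a minimal
subfamily of them that covers $S$, and let $V_i$ be its set of chords. No point
$x$ lies in three of these arcs, since the one reaching furthest clockwise from
$x$ and the one reaching furthest anticlockwise from $x$ would cover all three.

Let $u\in V_i$ and $v\in V_j$ be distinct, where $i\leq j$. Then
$A_u\not\subseteq A_v$ by the maximality of $A_u$ at step $i$, and
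$A_u\cup A_v\neq S$. So by (B),
\begin{equation}\label{Cross}
\text{if $A_v$ meets $A_u$ and is not contained in $A_u$, then $v$ crosses $u$.}
\end{equation}

Now let $u\in V_i$ and $j\geq i$. For each endpoint $p$ of $u$, the gap at $p$
outside $A_u$ lies in an arc $A_v$ with $v\in V_j$. This arc contains $p$, so $v$
crosses $u$ by~\eqref{Cross}. By (A), the two endpoints of $u$ give different
chords $v$. Thus $u$ has at least two neighbours in $V_j$.

On the other hand, let $u$ be any chord. By (A), the arc of each neighbour of $u$
contains an endpoint of $u$, and each endpoint lies in at most two arcs of $V_j$.
So $u$ has at most four neighbours in $V_j$. If $u\in V_j$, then it has at most
two, since $A_u$ itself contains both endpoints.

Hence $C_j:=G[V_j]$ is $2$-regular. No two arcs of $V_j$ are nested, so
by~\eqref{Cross}, chords in different components of $C_j$ have disjoint arcs.
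These finitely many closed arcs cover the connected set $S$, so $C_j$ has only
one component and is a cycle.
\end{proof}

\section{Structural Properties of Circle Graphs}\label{CircleGraphs}

The main theorem now follows at once.

\MainThm*

\begin{proof}
Let $r:=2t-1$. Since $\tw(G)>12t-10=6r-4$, a diagram of $G$ has an $r$-cover by
Lemma~\ref{Small}. Apply Lemma~\ref{Cycles}.
\end{proof}

As in~\cite{HIMW}, contracting the cycles gives a complete minor.

\begin{cor}\label{Minor}
Let $t\geq3$. If the circle graph of a diagram is $K_t$-minor-free, then the
diagram has no $(2t-5)$-cover, and the graph has treewidth at most $12t-34$.
\end{cor}

\begin{proof}
A $(2t-5)$-cover gives cycles $C_1,\dots,C_{t-2}$ by Lemma~\ref{Cycles}. These
contain a $K_t$-minor, with three branch sets partitioning $C_1$ and one for each
other cycle. The treewidth bound is Lemma~\ref{Small} with $r=2t-5$.
\end{proof}

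We have not tried to optimise the constants. The threshold in Theorem~\ref{Main}
cannot be lowered below $3t-1$, since $K_{3t-1}$ is a circle graph with treewidth
$3t-2$ and too few vertices for $t$ disjoint cycles.

\section{Structural Properties of Circular Drawings}\label{Drawings}

In a \emph{circular drawing} of a graph, the vertices are distinct points of a
circle and the edges are chords. The \emph{crossing graph} has these chords as
its vertices, two being adjacent when they meet inside the circle. The tree built
in Lemma~\ref{Small} also decomposes the graph being drawn.

\DrawingThm*

\begin{proof}
We may assume that $G$ has an edge and no isolated vertex. Pull apart the shared
endpoints in $D$ without changing which chords cross. This gives a diagram in
which, for a suitable numbering, each vertex $x$ of $G$ has become an interval
$J_x$. By Corollary~\ref{Minor}, the diagram has no $r$-cover for $r:=2t-5$. Take
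the tree $T$ and the paths $P_e$, for $e\in E(G)$, from the proof of
Lemma~\ref{Small}, where now $m=4t-11$.

Let $T_x$ be the smallest subtree of $T$ containing the leaves in $J_x$. If $T_x$
contains the edge from a node $I$ to its parent, then $J_x$ meets both $I$ and
its complement. The sets $J_x$ are disjoint intervals, so this holds for at most
two vertices $x$. A subtree $T_x$ containing a non-leaf node of $T$ uses at least
two edges there. Hence every node lies in at most three of the subtrees $T_x$.

For each edge $e=xy$ of $G$, the path $P_e$ meets both $T_x$ and $T_y$; add it to
one of them. The enlarged subtrees form a tree-decomposition of $G$ in which each
node lies in at most $3m+3$ subtrees. Thus $\tw(G)\leq3m+2=12t-31$.
\end{proof}

\end{document}
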